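\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bj}{\boldsymbol j}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A short proof of the variance asymptotics for the number of real roots of Kostlan-Shub-Smale systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armentano, Aza\"is, Dalmao and Le\'on proved that the variance of the number of real roots
of an $m\times m$ Kostlan-Shub-Smale system of degree $d$, divided by $d^{m/2}$,
has a finite and positive limit as $d\to\infty$.
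We derive this theorem from the Kac-Rice formula and one integration by parts,
with no Hermite expansion.
The proof shows that the limit is at least $1-2/\pi$ for every $m$.\\

AMS subject classification: Primary: 60G60, 30C15. Secondary: 60G15, 65H10.
\end{abstract}

\section{Introduction}
How many real roots a random polynomial has is a classical question, see Kac \cite{kac}.
For systems, the best understood model is the orthogonally invariant one of Kostlan \cite{kostlan}.
With $m$ equations of degree $d$ in $m$ unknowns it has on average exactly $d^{m/2}$ real roots,
see \cite{kostlan} and Shub and Smale \cite{ss}.

The variance took longer.
Wschebor \cite{w} studied it for large $m$.
For large $d$, the case $m=1$ was treated by Bleher and Di \cite{bd} and by Dalmao \cite{d},
and the two-point correlation function for general $m$ was analyzed by Bleher, Homma and Roeder \cite{bhr}.
Armentano, Aza\"is, Dalmao and Le\'on \cite{aadl} then showed, for every $m$,
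that the variance is asymptotic to a positive multiple of $d^{m/2}$.
They later added a central limit theorem \cite{clt}.
Letendre and Puchol \cite{lp} extended the variance asymptotics to real projective manifolds and to all codimensions.
General results for Gaussian fields are now available:
Ancona, Gass, Letendre and Stecconi \cite{agls} give the asymptotics of all cumulants,
and Gass \cite{g} gives criteria for the limit variance to be positive.

In \cite{d,aadl,lp}, and in the combination of \cite{agls} and \cite{g}, the proof consists of two separate arguments.
The limit is obtained from the Kac-Rice formula,
with one estimate near the diagonal and another at large distance.
Its positivity is obtained by expanding the number of roots in Wiener chaos
and bounding the variance of the second component.
Letendre and Puchol remark that, to their knowledge,
the attempt to bound the Kac-Rice integral directly from below fails \cite[Section 1]{lp}.

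In this note we show that such a direct bound exists, and that it also shortens the proof of convergence.
The two-point Kac-Rice density is a product of two factors.
The first measures the correlation between the absolute values of two Gaussian determinants,
and it is at least $1$.
The second, multiplied by the radial volume element, is the derivative of an elementary function,
up to a cosine that tends to $1$.
Integrating it by parts leaves a positive constant,
the integral of a non-negative function, and an error $O(1/d)$.
A single bound, valid at all distances, allows us to pass to the limit, and positivity is then immediate.

The reduction to a one-dimensional integral and the Gaussian regression below are standard,
and we follow \cite{aadl} for them; see also \cite{w,d,bhr}.
The upper bound in Lemma \ref{l:g} is a version of Step 1 in \cite[Section 3.2]{aadl}.
The proof of that lemma uses the familiar representation of correlated Gaussian variables as conditionally independent copies.
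What we have not found in earlier work is the use of the exact derivative \eqref{e:key}
and the resulting proof of positivity.
Apart from textbook facts, the only result that we quote is the Kac-Rice formula.
The argument depends on the particular covariance of the model,
so it does not replace the general theorems of \cite{lp,agls,g}.

Section 2 contains the statements and Section 3 the proof.

\section{Main Result}
Fix $m\geq1$. A Kostlan-Shub-Smale (KSS) system of degree $d$ is a random map
$\bP=(P_1,\dots,P_m):\R^m\to\R^m$ of the form
\[
P_\ell(y)=\sum_{\bj\in\N^m,\ |\bj|\leq d}a^{(\ell)}_{\bj}\,y_1^{j_1}\cdots y_m^{j_m},
\qquad
\Var\big(a^{(\ell)}_{\bj}\big)=\frac{d!}{j_1!\cdots j_m!\,(d-|\bj|)!},
\]
with independent centered Gaussian coefficients. Here $|\bj|=j_1+\dots+j_m$.
Let $N_d$ be the number of zeros of $\bP$ in $\R^m$.

\begin{theorem}[Armentano, Aza\"is, Dalmao and Le\'on \cite{aadl}]\label{t:main}
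For every $m\geq1$ the limit
\[
V_\infty^2=\lim_{d\to\infty}\frac{\Var(N_d)}{d^{m/2}}
\]
exists, and $0<V_\infty^2<\infty$.
\end{theorem}

\subsection{Explicit expression of the variance}
Given $r=(r_1,\dots,r_m)\in[-1,1]^m$, let $X$ and $Z$ be $m\times m$ random matrices
such that the $m^2$ pairs $(X_{\ell k},Z_{\ell k})$ are independent centered Gaussian vectors,
with unit variances and correlation $r_k$.
Put $\mu=\E|\det X|$, which is positive and does not depend on $r$, and
\[
g(r)=\frac{\E|\det X\,\det Z|}{\mu^2},\qquad
\omega_m=\Big(m\int_0^{\pi/2}\sin^{m-1}\psi\dd\psi\Big)^{-1}.
\]
For $x>0$ put
\[
\bar w=\frac{x^2}{1-e^{-x^2}},\qquad
\bar\sigma^2=1-\frac{x^2}{e^{x^2}-1}>0,\qquad
\bar\rho=\frac{e^{-x^2/2}(1-\bar w)}{\bar\sigma^2},
\]
and $\bar g=g(\bar\rho,e^{-x^2/2},\dots,e^{-x^2/2})$.
We shall see that $\bar\rho$ is a limit of correlations, so that $|\bar\rho|\leq1$.

\begin{theorem}\label{t:formula}
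The limit in Theorem \ref{t:main} is
\begin{equation}\label{e:limit}
V_\infty^2=1-\omega_m+m\,\omega_m\int_0^\infty(\bar g-1)\,\bar\sigma^2\,\bar w^{m/2}\,\frac{\mathrm dx}{x},
\end{equation}
and it satisfies $V_\infty^2\geq1-\omega_m\geq1-2/\pi$.
\end{theorem}

\section{Proof}
We prove the two theorems together.

\subsection{Preliminaries}
We use the Kac-Rice formula in the following form \cite[Theorems 6.2 and 6.3]{aw}.
Let $F:\R^m\to\R^m$ be a Gaussian field with $C^1$ paths, for which $0$ is almost surely a regular value,
and let $N$ be its number of zeros.
If $(F(s),F(t))$ is non-degenerate for all $s\neq t$, then
\begin{align*}
\E N&=\int\E\big[|\det F'(t)|\ \big|\ F(t)=0\big]\,p_{F(t)}(0)\dd t,\\
\E[N(N-1)]&=\iint\E\big[|\det F'(s)\det F'(t)|\ \big|\ F(s)=F(t)=0\big]\\
&\hspace{45mm}\times p_{F(s),F(t)}(0,0)\dd s\dd t,
\end{align*}
where $p$ denotes the density of the indicated vector.

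Let $\bY(t)=t_0^d\,\bP(t_1/t_0,\dots,t_m/t_0)$ be the homogenized system on $\R^{m+1}$,
and let $H=\{t\in S^m:t_0>0\}$ be the open unit hemisphere.
The chart $y\mapsto(1,y)/\|(1,y)\|$ carries the zeros of $\bP$ onto the zeros of $\bY$ in $H$,
and it preserves their regularity.
They are almost surely all regular, by Sard's theorem,
because $\bP(0)$ has a density and is independent of $\bP-\bP(0)$.

The components of $\bY$ are independent copies of a centered field $Y$,
and the multinomial theorem gives $\E[Y(s)Y(t)]=\ip st^d$.
Hence $(\bY(s),\bY(t))$ is non-degenerate for distinct $s,t\in H$,
and the Kac-Rice formulas apply in the chart.
Changing variables, they hold on $H$ with the surface measure,
and with $\bY'(t)$ the Jacobian matrix in any orthonormal basis of $t^\perp$.

Write $D_u=d^{-1/2}\partial_u$ for the normalized derivative in the direction $u$.
Differentiating the covariance we get
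\begin{equation}\label{e:cov}
\begin{aligned}
\E[D_uY(s)\,Y(t)]&=\sqrt d\,\ip st^{d-1}\ip ut,\\
\E[D_uY(s)\,D_vY(t)]&=\ip st^{d-1}\ip uv+(d-1)\ip st^{d-2}\ip ut\ip sv.
\end{aligned}
\end{equation}
Taking $s=t$, we see that the entries of $\bY(t)$ and $\bY'(t)/\sqrt d$ are independent standard normal variables.
Thus $\E N_d=|H|\,(d/2\pi)^{m/2}\mu$, where $|H|$ is the area of $H$.
This includes the linear case $d=1$, in which $N_1=1$ almost surely. Therefore
\begin{equation}\label{e:mean}
|H|\,(2\pi)^{-m/2}\mu=1\qquad\text{and}\qquad\E N_d=d^{m/2}.
\end{equation}

\subsection{Finiteness of the limit variance}
From now on $d\geq6$. We need the following functions of $x\in(0,\sqrt d)$:
\begin{gather*}
c=\Big(1-\frac{x^2}{d}\Big)^{1/2},\qquad
w=\frac{x^2}{1-c^{2d}}=\frac{d}{1+c^2+\dots+c^{2d-2}},\qquad h=w^{m/2},\\
\sigma^2=1-w\,c^{2d-2},\qquad \tau=c^{d-2}(1-w).
\end{gather*}
The second expression for $w$ shows that $w\geq1$, that $\sigma^2>0$,
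and that $h$ extends smoothly to $[0,\sqrt d]$ with $h(0)=1$.
Since $(c^{2d})'=-2xc^{2d-2}$, the first expression gives
$w'/w=2/x-2xc^{2d-2}/(1-c^{2d})=2\sigma^2/x$.
Hence
\begin{equation}\label{e:key}
h'=\frac{m\,\sigma^2h}{x}.
\end{equation}

We now compute the two-point Kac-Rice integrand.
The law of $\bY$ is orthogonally invariant and $\bY(-t)=(-1)^d\bY(t)$,
so the integrand depends only on the angle $\psi\in(0,\pi/2]$ between the lines $\R s$ and $\R t$.
We discard the null set $\psi=\pi/2$.
With $e_0,\dots,e_m$ the standard basis of $\R^{m+1}$, take
\[
s=e_0,\qquad t=\cos\psi\,e_0+\sin\psi\,e_1,\qquad x=\sqrt d\,\sin\psi,
\]
so that $c=\cos\psi$.
Let $\xi_1,\dots,\xi_m$ be the normalized derivatives of $Y$ at $s$ along $e_1,\dots,e_m$.
Let $\eta_1,\dots,\eta_m$ be those at $t$ along $-\sin\psi\,e_0+\cos\psi\,e_1$ and $e_2,\dots,e_m$.
By \eqref{e:cov}, the pairs $(\xi_k,\eta_k)$ with $k\geq2$ have correlation $c^{d-1}$,
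and they are independent of each other and of $(Y(s),Y(t),\xi_1,\eta_1)$.
The latter vector has unit variances, $\E[\xi_1Y(s)]=\E[\eta_1Y(t)]=0$, and
\begin{gather*}
\E[Y(s)Y(t)]=c^d,\qquad \E[\xi_1\eta_1]=c^{d-2}(1-x^2),\\
\E[\xi_1Y(t)]=-\E[\eta_1Y(s)]=x\,c^{d-1}.
\end{gather*}
Given $Y(s)=Y(t)=0$, Gaussian regression shows that $\xi_1$ and $\eta_1$ are centered,
with common variance and with covariance given by
\[
1-\frac{x^2c^{2d-2}}{1-c^{2d}}=\sigma^2,\qquad
c^{d-2}(1-x^2)-\frac{x^2c^{3d-2}}{1-c^{2d}}=\tau.
\]
So, given $\bY(s)=\bY(t)=0$, the pair $(\bY'(s),\bY'(t))/\sqrt d$ has the law of $(X,Z)$
for $r=(\tau/\sigma^2,c^{d-1},\dots,c^{d-1})$, with the first column of each matrix multiplied by $\sigma$.
Write $g_d=g(r)$ for this $r$.
The density of $(\bY(s),\bY(t))$ at the origin is $(2\pi)^{-m}(1-c^{2d})^{-m/2}=(2\pi)^{-m}h/x^m$.
By \eqref{e:mean} and \eqref{e:key}, the Kac-Rice integrand is therefore
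\[
d^m\sigma^2\mu^2g_d\cdot\frac{h}{(2\pi)^mx^m}=\frac{d^m}{|H|^2}\cdot\frac{g_d\,h'}{m\,x^{m-1}}.
\]
When $s$ and $t$ are independent and uniform on $H$, the law of $\psi$ is
\[
m\,\omega_m\sin^{m-1}\psi\dd\psi=d^{-m/2}\,\omega_m\,m\,x^{m-1}\,\frac{\mathrm dx}{c}.
\]
Since $\Var(N_d)=d^{m/2}+\E[N_d(N_d-1)]-d^m$, we obtain
\begin{equation}\label{e:var}
\frac{\Var(N_d)}{d^{m/2}}=1+\omega_m\int_0^{\sqrt d}\big(g_d\,h'-m\,x^{m-1}\big)\frac{\mathrm dx}{c}.
\end{equation}
We find the limit of \eqref{e:var} in three steps.
\medskip

\noindent{\it Step 1:} The determinant factor.

\begin{lemma}\label{l:g}
The function $g$ is continuous on $[-1,1]^m$ and, with $K=2\,m!/\mu^2$,
\[
0\leq g(r)-1\leq K\sum_{k=1}^m|r_k|.
\]
\end{lemma}
\begin{proof}
Changing the sign of a column of $Z$ does not affect $|\det Z|$, so we may assume that all $r_k\geq0$.
Take independent $m\times m$ matrices $W,U,\tilde U$ with independent standard normal entries,
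and realize the columns of $X$ and $Z$ as
\[
X_k=\sqrt{r_k}\,W_k+\sqrt{1-r_k}\,U_k,\qquad Z_k=\sqrt{r_k}\,W_k+\sqrt{1-r_k}\,\tilde U_k.
\]
Continuity follows by dominated convergence.
Given $W$, the matrices $X$ and $Z$ are independent and have the same law.
Hence $\varphi=\E[\,|\det X|\mid W]$, which has mean $\mu$, satisfies
\[
\mu^2\,(g(r)-1)=\E[\varphi^2]-\mu^2=\E[(\varphi-\mu)^2]\geq0.
\]
Moreover $\varphi-\mu=\E[\,|\det X|-|\det U|\mid W]$.
Using Jensen's inequality, and then expanding the determinants over permutations, we get
\[
\E[(\varphi-\mu)^2]\leq\E[(\det X-\det U)^2]
=2\,m!\Big(1-\prod_{k}\sqrt{1-r_k}\Big)\leq2\,m!\sum_k r_k.\qedhere
\]
\end{proof}

\noindent{\it Step 2:} Integration by parts.
Write $g_dh'-mx^{m-1}=(g_d-1)h'+(h-x^m)'$. By Bernoulli's inequality,
\begin{equation}\label{e:gap}
0\leq h-x^m=h\,\big(1-(1-c^{2d})^{m/2}\big)\leq h\,\big(1-(1-c^{2d})^{m}\big)\leq m\,h\,c^{2d}.
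\end{equation}
Thus $(h-x^m)/c$ tends to $0$ as $x\to\sqrt d$, while it equals $1$ at $x=0$.
Since $(1/c)'=x/(d\,c^3)$, integrating $(h-x^m)'/c$ by parts turns \eqref{e:var} into
\begin{equation}\label{e:parts}
\frac{\Var(N_d)}{d^{m/2}}=1-\omega_m+\omega_m\int_0^{\sqrt d}A_d\dd x-\frac{\omega_m}{d}\int_0^{\sqrt d}B_d\dd x,
\end{equation}
where
\[
A_d=\frac{(g_d-1)\,h'}{c}=\frac{m\,h}{x\,c}\,\sigma^2(g_d-1),\qquad B_d=\frac{x\,(h-x^m)}{c^3}.
\]

\noindent{\it Step 3:} Passage to the limit.
From $c^{2d}\leq e^{-x^2}\leq1/(1+x^2)$ we get $w\leq1+x^2$. Together with $w\geq1$, this gives
\[
|\tau|\leq x^2c^{d-2},\qquad \sigma^2\leq1-c^{2d}=x^2/w\leq x^2.
\]
By Lemma \ref{l:g},
\[
0\leq\sigma^2(g_d-1)\leq K\big(|\tau|+(m-1)\,\sigma^2c^{d-1}\big)\leq K\,m\,x^2c^{d-2}.
\]
This bound and \eqref{e:gap} show that $A_d$ and $B_d$ both lie between $0$ and $(Km^2+m)\,x\,h\,c^{d-3}$.
As $d\geq6$, we have $c^{d-3}\leq c^{d/2}\leq e^{-x^2/4}$, and so
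\[
x\,h\,c^{d-3}\leq x\,(1+x^2)^{m/2}e^{-x^2/4}\qquad\text{for all }x\in(0,\sqrt d).
\]
The right-hand side is integrable on $(0,\infty)$ and does not depend on $d$.
In particular, the last term of \eqref{e:parts} is $O(1/d)$.

For fixed $x>0$ we have $c\to1$ and $c^d\to e^{-x^2/2}$.
Hence $w\to\bar w$, $\sigma^2\to\bar\sigma^2>0$, $\tau/\sigma^2\to\bar\rho$ and, by continuity, $g_d\to\bar g$.
By dominated convergence, \eqref{e:parts} tends to the right-hand side of \eqref{e:limit}, and this limit is finite.

\subsection{Positivity of the limit variance}
By Lemma \ref{l:g} the integrand in \eqref{e:limit} is non-negative, so $V_\infty^2\geq1-\omega_m$.
The substitution $u=\sin^m\psi$ gives
\[
\frac1{\omega_m}=\int_0^1\frac{\mathrm du}{\sqrt{1-u^{2/m}}}\geq\int_0^1\frac{\mathrm du}{\sqrt{1-u^2}}=\frac\pi2.
\]
Hence $V_\infty^2\geq1-2/\pi>0$. This proves Theorems \ref{t:main} and \ref{t:formula}.\qed

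\begin{remark}
The function $\bar w^{m/2}-x^m$ goes from $1$ to $0$ on $(0,\infty)$,
and its derivative is $m\bar\sigma^2\bar w^{m/2}/x-mx^{m-1}$.
So \eqref{e:limit} can also be written as
\[
V_\infty^2=1+m\,\omega_m\int_0^\infty\Big[\frac{\bar\sigma^2\,\bar g}{(1-e^{-x^2})^{m/2}}-1\Big]x^{m-1}\dd x.
\]
This is the constant found in \cite[Theorem 1.6]{lp} and, for $m=1$, in \cite{d}.
We do not derive the different expression printed as Theorem 2 in the arXiv version of \cite{aadl},
whose additive constant is $1/2$.
On the whole sphere the antipodal pairs of zeros, which the Kac-Rice integral does not count,
contribute a further $1/2$.
There are no such pairs in $H$.
\end{remark}

\begin{remark}
The bound $1-\omega_m$ is not sharp: for $m=1$ it is about $0.36$, while $V_\infty^2\approx0.57$ \cite{d}.
For $m=2$ it equals $1/2$.
The second chaos gives the lower bound $(m+2)\,\Gamma(\frac{m+1}2)/(8\sqrt\pi)$ \cite[Lemma 6.19]{lp},
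which is smaller than ours for $m=1,2$ and larger for large $m$.
\end{remark}

\end{document}
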